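\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\mo}{m_{\mathrm{o}}}
\newcommand{\me}{m_{\mathrm{e}}}
\numberwithin{equation}{section}

\title{Partition Parity and Almost Fundamental Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we show that the partition number $p(n)$ takes each parity infinitely often at discriminants $1-24n$ of at most logarithmic conductor. More precisely, for infinitely many square-free $D$ the first odd value of $p((Dm^2+1)/24)$ occurs for some $m\leq 15\log D$, and the same holds for the first even value. The known estimates give a power of $D$ here. We also treat multipartitions and the $j$-function. Whether $m=1$ can be reached remains open.
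\end{abstract}
\maketitle

\section{Introduction}
One of the oldest unresolved questions about the partition function $p(n)$ is how its even and odd values are distributed. O. Kolberg \cite{Kol} showed in 1959 that there are infinitely many of each, and T.R. Parkin and D. Shanks \cite{PS} conjectured in 1967 that both have density $\frac12$. By work of K. Ono \cite{Ono96} and C.-S. Radu \cite{Radu}, both occur in every arithmetic progression. The lower bounds for their number stayed close to $\sqrt X$ for a long time (see e.g. \cite{NRS,BGS}), until L. Wang \cite{Wang1,Wang2} recently proved that
\begin{equation}\label{eqWang}
\#\{n\leq X \mid p(n)\equiv r \pmod 2\}\gg \frac{X^{4/5}}{\log X}\qquad (r=0,1).
\end{equation}

The arithmetic of $p(n)$ is tied to the discriminant $1-24n$. Let us write
\[24n-1=Dm^2\]
with $D$ square-free and $m>0$. Then $D\equiv 23\pmod{24}$, the number $-D$ is a fundamental discriminant, and the conductor $m$ is coprime to $6$. In 2010, Ono \cite{Ono10} conjectured that for each such $D$ the numbers
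\begin{equation}\label{eqProg}
p\left(\frac{Dm^2+1}{24}\right),\qquad \gcd(m,6)=1,
\end{equation}
take both parities infinitely often. This was confirmed by Ono and A. Swaminathan \cite{OS}. Denote by $\mo(D)$, resp. $\me(D)$, the least $m$ for which \eqref{eqProg} is odd, resp. even. In \cite{Ono26}, Ono expressed these multipliers through Hilbert class polynomials. He proved that $\mo(D)$ is at most the class number $h(-D)$, and that $\me(D)\leq 2h(-D)+1$ for prime $D$.

Much smaller values are expected. The integers $n$ with $24n-1$ square-free have density $9/\pi^2>\frac12$, so the Parkin--Shanks conjecture implies that each of $\mo(D)$ and $\me(D)$ equals $1$ infinitely often. For a given $D$, one of the two is of course $1$, but it might always be the same one. This leads to the following weak form of the Parkin--Shanks problem.

\begin{question}\label{quest}
Is each of $\mo(D)$ and $\me(D)$ infinitely often smaller than any given positive power of $D$? Is each of them infinitely often equal to $1$?
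\end{question}

The best bound which follows from \eqref{eqWang} is $D^{1/3+\varepsilon}$. Indeed, if $\mo(D)>D^\gamma$ for all large $D$, then there are only $O(X^{(1+\gamma)/(1+2\gamma)})$ odd values up to $X$, which forces $\gamma\leq\frac13$, and likewise for $\me$. To answer the first part of Question \ref{quest} in this way, one would have to raise the exponent in \eqref{eqWang} to $1-\varepsilon$.

Our aim is to answer the first part unconditionally, with a logarithmic bound.

\begin{theorem}\label{main}
For large $X$, there are $\gg\sqrt X/\log X$ square-free integers $D\leq X$ with $D\equiv 23\pmod{24}$ and
\[\mo(D)\leq 15\log D.\]
The same statement holds with $\me(D)$ in place of $\mo(D)$.
\end{theorem}

We do not settle the second part of Question \ref{quest}; see Remark \ref{remLimit}.

Apart from the explicit constant, the result extends to the number $p_k(n)$ of $k$-multipartitions of $n$, defined by $\sum_{n\geq0} p_k(n)q^n=\prod_{n\geq1}(1-q^n)^{-k}$.

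\begin{theorem}\label{multi}
Let $k\geq1$ be odd and $r\in\{0,1\}$. There is a constant $C_k$ such that, for large $X$, there are $\gg_k\sqrt X/\log X$ integers $n\leq X$ for which $p_k(n)\equiv r\pmod 2$ and $24n-k$ has no square divisor exceeding $(C_k\log n)^2$.
\end{theorem}

The case $k=3$ concerns the coefficients of the $j$-function, see Corollary \ref{corj}.

The idea behind both theorems is to arrange the parities of $p_k((\ell s+k)/24)$, with $\ell$ prime, in a matrix and to bound its \emph{rank} from below. A linear dependence among the rows produces a modular function modulo $2$ whose $q$-expansion is very sparse in a long range. If the rank were small, then Vinogradov's theorem would supply four such functions whose product violates the residue theorem. A matrix of large rank stays non-zero when the few columns $s$ with a large square divisor are deleted.

The rows of the matrix come from Hecke operators as in Wang's work. Two further devices are his as well: multiplication by $2$-power powers of the eta function \cite[Proposition 3.1]{Wang1}, and comparison of primes in one class modulo $24$ in order to reach both parities \cite[Section 3]{Wang2}. The way in which we detect rank through largest elements is familiar from the theory of slice rank \cite{ST}.

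The paper is organized as follows. Section \ref{secPre} fixes the notation and states the results that we quote. In Section \ref{secLem} we introduce the matrices and study their row dependences. Theorems \ref{main} and \ref{multi} are deduced in Section \ref{secProof}.

\section{Preliminaries}\label{secPre}
From now on, all $q$-series lie in $\F_2((q))$, and $\CT(f)$ is the constant term of $f$. We write $f=O(q^Y)$ if all exponents of $f$ are at least $Y$. The letter $\ell$ always denotes a prime, and $w\geq2$ always denotes a power of $2$. Thus $f(q)^w=f(q^w)$ for every series $f$.

\subsection{The Generating Function}
Let
\[M:=q^{-1}\prod_{n=1}^\infty(1-q^{24n})^{-1}=q^{-1}+q^{23}+O(q^{47})\]
be the reduction of $1/\eta(24\tau)$ modulo $2$. For $k\geq1$ we write
\[M^k=\sum_N a_k(N)q^N,\]
so that $a_k(24n-k)$ is the residue of $p_k(n)$ for $n\geq0$, and all other coefficients vanish. The residue theorem takes the following elementary form.

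\begin{lemma}\label{lemCT}
We have $\CT(f)=0$ for every $f\in M\,\F_2[M]$.
\end{lemma}
\begin{proof}
It suffices to treat $f=M^k$ with $k\geq1$. Write $k=2^ek'$ with $k'$ odd. All exponents of $M^{k'}$ are odd, and $M^k$ arises from $M^{k'}$ by the substitution $q\mapsto q^{2^e}$.
\end{proof}

\subsection{Hecke Operators}
For $f=\sum_N c(N)q^N$ we set
\[U_\ell f:=\sum_N c(\ell N)q^N,\qquad V_\ell f:=f(q^\ell),\qquad T_\ell:=U_\ell+V_\ell.\]

\begin{proposition}[{\cite[Lemma 2.3]{Wang1}, \cite[Lemma 2.1]{Wang2}}]\label{propHecke}
For every prime $\ell>3$ and every $k\geq1$ we have $T_\ell M^k\in\F_2[M]$.
\end{proposition}

The reason is that $M$ is the reduction of $j(3\tau)^{1/3}$, whose powers are sent to polynomials in $j(3\tau)^{1/3}$ by the Hecke operators of weight $0$. Note that for odd $k$ and $\ell>k$ we have
\begin{equation}\label{eqT}
T_\ell M^k=M^k(q^\ell)+\sum_{s=1}^\infty a_k(\ell s)q^s.
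\end{equation}

The next fact is a small part of the case $t=1$ of the cited proposition. It is needed only for Theorem \ref{multi}.

\begin{proposition}[{\cite[Proposition 3.1]{Wang2}}]\label{propSeed}
For every odd $k\geq1$ there are a prime $u>\max(3,k)$ and an integer $0<e<u$ with $a_k(ue)=1$.
\end{proposition}

\subsection{Sums of Primes}
Put
\[R_d(n):=\sum_{\ell_1+\dots+\ell_d=n}\log\ell_1\cdots\log\ell_d.\]

\begin{theorem}[I.M. Vinogradov, cf. {\cite[Theorem 3.4]{Vau}}]\label{thmVin}
For $n\geq2$ we have
\[R_3(n)=\frac12\mathfrak S(n)n^2+O\left(\frac{n^2}{\log n}\right),\]
where
\[\mathfrak S(n)=\prod_{\ell\mid n}\left(1-\frac1{(\ell-1)^2}\right)\prod_{\ell\nmid n}\left(1+\frac1{(\ell-1)^3}\right).\]
\end{theorem}

The singular series vanishes for even $n$. For odd $n$ it lies between $2\prod_{\ell>2}(1-(\ell-1)^{-2})=1.3203\ldots$ and $\prod_\ell(1+(\ell-1)^{-3})=2.3009\ldots$, so that
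\begin{equation}\label{eqSing}
1.32<\mathfrak S(n)<2.31.
\end{equation}

For Theorem \ref{multi} we also need a localized version for four primes. It is a classical application of Vinogradov's method and is contained in the case of a single equation in \cite[Theorem 1.8]{GT}.

\begin{theorem}\label{thmBox}
Let $x_1,\dots,x_4$ be positive reals with sum $1$, and let $0<\delta<\min_i x_i$. For large even $t$, the solutions with $|\ell_i/t-x_i|\leq\delta$ for all $i$ contribute $\gg t^3$ to $R_4(t)$. The implied constant depends only on $\delta$ and the $x_i$.
\end{theorem}

\section{Some Lemmas}\label{secLem}
Fix an odd $k\geq1$ and a parity $r\in\{0,1\}$. For a prime $\ell>\max(3,k)$ and an integer $s\geq1$ we define $A(\ell,s)\in\F_2$ by
\[A(\ell,s):=\begin{cases}1&\text{if }\ell\nmid s,\ \ 24\mid \ell s+k,\text{ and }p_k\left(\frac{\ell s+k}{24}\right)\equiv r\pmod 2,\\ 0&\text{otherwise.}\end{cases}\]

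\begin{definition}\label{defRed}
Let $\cP$ be a finite set of primes exceeding $\max(3,k)$, and let $Y$ be a positive integer. The \emph{row} of $\ell\in\cP$ is the vector $(A(\ell,s))_{0<s<Y}$, followed by eight entries which are the values at $\ell$ of the indicator functions of the reduced classes modulo $24$. We call $\ell$ \emph{redundant} for $(\cP,Y)$ if its row is a sum of rows of smaller primes in $\cP$.
\end{definition}

\begin{lemma}\label{lemRank}
Suppose that exactly $\rho$ primes in $\cP$ are not redundant, and let $\cB$ be any finite set of integers. Then at least $\rho-8-|\cB|$ primes $\ell\in\cP$ satisfy $A(\ell,s)=1$ for some $0<s<Y$ with $s\notin\cB$.
\end{lemma}
\begin{proof}
The rows of the non-redundant primes are a basis of the span of all rows, so the matrix of all rows has rank $\rho$. Deleting the last eight columns and those indexed by $\cB$ leaves a matrix of rank at least $\rho-8-|\cB|$. It therefore has at least this many non-zero rows.
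\end{proof}

So we have to show that many primes are not redundant. We first translate redundancy into a statement about $q$-expansions.

\begin{lemma}\label{lemGap}
For each prime $\ell>\max(3,k)$ there is a series $\phi_\ell=M^k+O(q)$, all of whose exponents are congruent to $-k$ modulo $24$, such that the following holds. If $\ell_0$ is redundant for $(\cP,Y)$, then there are a set $S\subseteq\cP$ with largest element $\ell_0$ and a series $g\in\F_2[M]$ such that
\[g=\sum_{\ell\in S}\phi_\ell(q^\ell)+O(q^Y).\]
\end{lemma}
\begin{proof}
Let $\chi$ be the indicator function of the class $-k$ modulo $24$. For $s>0$ with $\ell\nmid s$ we have $a_k(\ell s)=A(\ell,s)+(1-r)\chi(\ell s)$. Hence \eqref{eqT} can be rewritten as
\begin{equation}\label{eqSplit}
T_\ell M^k=\phi_\ell(q^\ell)+\sum_{s=1}^\infty\bigl(A(\ell,s)+(1-r)\chi(\ell s)\bigr)q^s,
\end{equation}
where
\[\phi_\ell:=M^k+\sum_{\kappa=1}^\infty\bigl(a_k(\ell^2\kappa)+(1-r)\chi(\ell^2\kappa)\bigr)q^\kappa.\]
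Since $\ell^2\equiv1\pmod{24}$, the exponents of $\phi_\ell$ lie in the asserted class.

If $\ell_0$ is redundant, there is a set $S\subseteq\cP$ with largest element $\ell_0$ whose rows add up to zero. Put $g:=\sum_{\ell\in S}T_\ell M^k$, which lies in $\F_2[M]$ by Proposition \ref{propHecke}. When we sum \eqref{eqSplit} over $S$, the terms $A(\ell,s)$ with $s<Y$ cancel. The terms $\chi(\ell s)$ cancel as well, because $S$ has an even number of elements in each class modulo $24$.
\end{proof}

The following lemma is the central step for ordinary partitions.

\begin{lemma}\label{lemKey}
Let $k=1$ and $w\geq4$, and let $\cP$ be the set of primes in $(w,23w)$. Then $23w$ is not a sum of four primes which are redundant for $(\cP,23w)$.
\end{lemma}
\begin{proof}
Assume that $23w=\ell_1+\dots+\ell_4$ with all $\ell_i$ redundant. Let $S_i$ and $g_i$ be attached to $\ell_i$ by Lemma \ref{lemGap}. For $k=1$ we have $\phi_\ell=q^{-1}+O(q^{23})$. As $23\ell>23w$ for $\ell\in\cP$, it follows that
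\[g_i=P_i+O(q^{23w}),\qquad P_i:=\sum_{\ell\in S_i}q^{-\ell}.\]
Both $g_i$ and $P_i$ begin with $q^{-\ell_i}$. We replace the factors of $G:=g_1g_2g_3g_4$ by the $P_i$, one at a time. The $i$-th replacement only changes terms with exponent at least
\[23w-\sum_{i'\neq i}\ell_{i'}=\ell_i>w.\]
Thus $G=P_1P_2P_3P_4+O(q^{w+1})$. In particular, $G$ begins with $q^{-23w}$, and its coefficient of $q^w$ is zero. Since
\[M^w=q^{-w}+q^{23w}+O(q^{47w}),\]
we obtain $\CT(M^wG)=1$. But $M^wG\in M\,\F_2[M]$, which contradicts Lemma \ref{lemCT}.
\end{proof}

For general $k$, the positive powers in $\phi_\ell(q^\ell)$ can no longer be absorbed into the error term. We keep them out of the constant term by placing the four primes in general position. To this end, fix $u$ and $e$ as in Proposition \ref{propSeed}. Fix also positive reals $x_1,\dots,x_4$ with sum $1$ such that $1,x_1,x_2,x_3$ are linearly independent over $\Q$.

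\begin{lemma}\label{lemKey2}
There is a number $0<\delta\leq\frac13\min_ix_i$ with the following property. Let $w$ be large, put $t:=uw$ and $Y:=(k+1)t$, and let $\cP_i$ be the set of primes $\ell$ with $|\ell/t-x_i|\leq\delta$. Then there is no representation $t=\ell_1+\dots+\ell_4$ in which each $\ell_i\in\cP_i$ is redundant for $(\cP_i,Y)$.
\end{lemma}
\begin{proof}
Subtracting suitable lower positive powers of $M$ from $M^e$, and using Lemma \ref{lemCT}, we find
\[h=\sum_v b(v)q^v=q^{-e}+O(q)\in M\,\F_2[M].\]
By Proposition \ref{propHecke} and Lemma \ref{lemCT} we have $\CT(h\cdot T_uM^k)=0$. In view of \eqref{eqT} and $e<u$, this says that
\begin{equation}\label{eqOne}
\sum_{\kappa<0}a_k(\kappa)b(-\kappa u)=a_k(ue)=1.
\end{equation}

Assume that a representation as in the lemma exists. Let $S_i\subseteq\cP_i$ and $g_i$ be given by Lemma \ref{lemGap}, and put $\Phi_i:=\sum_{\ell\in S_i}\phi_\ell(q^\ell)$. Both $g_i$ and $\Phi_i$ are $O(q^{-k\ell_i})$. Replacing $g_i$ by $\Phi_i$ in $h^wg_1g_2g_3g_4$ therefore only changes terms with exponent at least $Y-kt-ew>0$. Lemma \ref{lemCT} now gives
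\begin{equation}\label{eqZero}
\CT(h^w\Phi_1\Phi_2\Phi_3\Phi_4)=0.
\end{equation}

We evaluate this constant term directly. Each contribution comes from primes $\lambda_i\in S_i$ and integers $\kappa_i\geq-k$, $v\geq-e$ with
\begin{equation}\label{eqLin}
\kappa_1\lambda_1+\dots+\kappa_4\lambda_4+vw=0.
\end{equation}
The negative terms in \eqref{eqLin} have total size at most $(k+1)t$, and $\lambda_i\geq\frac23x_it$. Hence $(\kappa_1,\dots,\kappa_4,v)$ lies in a finite set which depends neither on $w$ nor on $\delta$. Dividing \eqref{eqLin} by $t$ gives
\[\left|\sum_{i=1}^4\kappa_ix_i+\frac vu\right|\leq\delta\sum_{i=1}^4|\kappa_i|.\]
We choose $\delta$ so small that, for each of the finitely many tuples, this inequality forces the left-hand side to vanish. By the choice of the $x_i$, all $\kappa_i$ then have a common value $\kappa$, and $v=-\kappa u$. From $v\geq-e>-u$ we get $\kappa\leq0$. The value $\kappa=0$ contributes nothing, as $b(0)=0$.

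For $\kappa<0$, equation \eqref{eqLin} becomes $\lambda_1+\dots+\lambda_4=t$. Since $\lambda_i\leq\ell_i$, its only solution is $\lambda_i=\ell_i$ for all $i$. The coefficient of $q^\kappa$ in every $\phi_\ell$ is $a_k(\kappa)$, so the constant term equals
\[\sum_{\kappa<0}a_k(\kappa)^4\,b(-\kappa u).\]
This is $1$ by \eqref{eqOne}, contradicting \eqref{eqZero}.
\end{proof}

\section{Proofs of the Main Theorems}\label{secProof}
We begin with ordinary partitions, for which the three primes theorem suffices and gives an explicit bound.

\begin{proposition}\label{propRank}
Let $k=1$ and let $\cP$ be the set of primes in $(w,23w)$. For large $w$, at least $w/(11\log w)$ primes in $\cP$ are not redundant for $(\cP,23w)$.
\end{proposition}
\begin{proof}
Put $t:=23w$ and let $Z$ be the set of non-redundant primes in $\cP$. Since $t$ is even, Theorem \ref{thmVin}, \eqref{eqSing} and the prime number theorem give
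\[R_4(t)=\sum_{\ell<t}R_3(t-\ell)\log\ell\geq0.66\sum_{2<\ell<t}(t-\ell)^2\log\ell+o(t^3)=(0.22+o(1))t^3.\]
By Lemma \ref{lemKey}, every representation of $t$ as a sum of four primes contains a prime which is at most $w$ or belongs to $Z$. Moreover, $R_3(n)\leq(1.155+o(1))t^2$ uniformly for $n\leq t$. Consequently
\[R_4(t)\leq4\sum_{\ell\leq w\text{ or }\ell\in Z}R_3(t-\ell)\log\ell\leq(4.62+o(1))\,t^2\,(w+|Z|\log t).\]
As $0.22\,t=5.06\,w$, the two estimates yield
\[|Z|\log t\geq\left(\frac{5.06}{4.62}-1+o(1)\right)w=\left(\frac2{21}+o(1)\right)w.\]
The assertion follows because $\frac2{21}>\frac1{11}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=1$, and take $r=1$ for $\mo$ and $r=0$ for $\me$. Let $w$ be the largest power of $2$ with $(23w)^2\leq X$, and set $L:=29\log w$. Let $\cB$ consist of those positive $s<23w$ coprime to $6$ which satisfy $s\leq w/(\log w)^2$ or have a square divisor exceeding $L^2$. There are at most $y/3+1$ positive integers up to $y$ which are coprime to $6$. Hence
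\[|\cB|\leq\frac w{(\log w)^2}+\sum_{\substack{L<m\leq\sqrt{23w}\\ \gcd(m,6)=1}}\left(\frac{23w}{3m^2}+1\right)=\left(\frac{23}{261}+o(1)\right)\frac w{\log w}.\]
Since $\frac{23}{261}<\frac1{11}$, Proposition \ref{propRank} and Lemma \ref{lemRank} provide $\gg w/\log w$ primes $\ell\in(w,23w)$ such that $A(\ell,s)=1$ for some $s<23w$ outside $\cB$.

For such a pair we have $\ell s\equiv23\pmod{24}$ and $\ell\nmid s$. In particular, $s$ is coprime to $6$. Write $s=s_0m^2$ with $s_0$ square-free and put $D:=\ell s_0$. Then $D$ is square-free, $D\equiv23\pmod{24}$, $D\leq X$, and
\[p\left(\frac{Dm^2+1}{24}\right)\equiv r\pmod2.\]
Because $s\notin\cB$, we have $m\leq L$ and $D=\ell s/m^2>w^2/(L\log w)^2$. So for large $w$,
\[15\log D\geq(30+o(1))\log w\geq L\geq m.\]
Finally, $D<(23w)^2$ has at most two prime factors exceeding $w$ once $w>23^2$. Thus each $D$ arises from at most two primes $\ell$, and we have found $\gg w/\log w\gg\sqrt X/\log X$ different values of $D$.
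\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
We use the notation of Lemma \ref{lemKey2}, with $w$ the largest power of $2$ for which $(k+1)t^2\leq X$. All constants may depend on $k$. Let $Z_i$ be the set of primes in $\cP_i$ which are not redundant for $(\cP_i,Y)$. By Lemma \ref{lemKey2}, each solution counted in Theorem \ref{thmBox} has $\ell_i\in Z_i$ for some $i$. Together with Theorem \ref{thmVin}, this gives
\[t^3\ll\sum_{i=1}^4\sum_{\ell\in Z_i}R_3(t-\ell)\log\ell\ll t^2\log t\sum_{i=1}^4|Z_i|.\]
Hence there is a constant $c>0$ such that $|Z_i|\geq ct/\log t$ for at least one $i$.

Put $L:=\lceil2c^{-1}(k+1)\log t\rceil$ and let $\cB$ be the set of positive $s<Y$ with a square divisor exceeding $L^2$. Then $|\cB|\leq Y/L\leq ct/(2\log t)$. By Lemma \ref{lemRank}, there are $\gg t/\log t$ primes $\ell\in\cP_i$ with $A(\ell,s)=1$ for some $s<Y$ outside $\cB$.

For such a pair let $n:=(\ell s+k)/24$. Then $p_k(n)\equiv r\pmod2$ and $t\ll n\leq X$. As $\ell\nmid s$, every square divisor of $24n-k=\ell s$ divides $s$ and is therefore at most $L^2\ll(\log n)^2$. For large $t$, the number $24n-k$ has at most two prime factors in $\cP_i$. So we obtain $\gg t/\log t\gg\sqrt X/\log X$ different values of $n$.
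\end{proof}

\begin{corollary}\label{corj}
Let $c(N)$ be the $N$-th Fourier coefficient of the $j$-function, and let $r\in\{0,1\}$. For large $X$ there are $\gg\sqrt X/\log X$ integers $N\leq X$ with $N\equiv7\pmod8$ and $c(N)\equiv r\pmod2$ whose largest square divisor is $O((\log N)^2)$.
\end{corollary}
\begin{proof}
Modulo $2$ we have $j=E_4^3/\Delta\equiv q^{-1}\prod_{n\geq1}(1-q^{8n})^{-3}$, so that $c(8n-1)\equiv p_3(n)$. Since $8n-1$ divides $24n-3$, the claim follows from Theorem \ref{multi} with $k=3$.
\end{proof}

\begin{remark}\label{remLimit}
The bound in Proposition \ref{propRank} has the correct order of magnitude, because $\cP$ has only $O(w/\log w)$ elements. Lemma \ref{lemRank} can therefore discard only $O(w/\log w)$ columns, whereas a positive proportion of the columns are not square-free. This is the origin of the logarithm in Theorem \ref{main}, and it is the reason why our argument does not reach the second part of Question \ref{quest}.
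\end{remark}

\end{document}
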